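\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Metastability at All Time Scales for Perturbed Diffusions with Invariant Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A diffusion in $\R^d$ with finitely many compact invariant surfaces is perturbed by a non-degenerate diffusion of size $\eps$. We find the asymptotics of its distribution, and of the solution to the parabolic Cauchy problem, at every time scale $t(\eps)\to\infty$, including the critical ones. The surfaces may have any dimensions and may be attracting, repelling, or neutral. Up to times of order $\ln^2\eps$, the limit is described by a heat equation on a metric graph. After that, the process is approximated, uniformly in time, by an explicit finite Markov chain with rates of the form $c\,\eps^a|\ln\eps|^b$. The perturbation enters the answer through at most one number per surface. We also find the limit of the invariant measures in all cases.
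\end{abstract}

\section{Introduction}\label{intro}

Let $X^\eps_t$, $\eps\ge 0$, be the process in $\R^d$, $d\ge2$, defined by
\[
dX^\eps_t=(v_0+\eps^2\tilde v_0)(X^\eps_t)\,dt+\sum_{i=1}^N v_i(X^\eps_t)\circ dW^i_t+\eps\sum_{i=1}^N\tilde v_i(X^\eps_t)\circ d\tilde W^i_t ,
\]
with independent Wiener processes and $C^\infty$ vector fields. Its generator is $L^\eps=L+\eps^2\tilde L$, where
$L=\langle v_0,\nabla\rangle+\frac12\sum_{i\ge1}\langle v_i,\nabla\rangle^2$ and $\tilde L$ is built in the same way from the fields $\tilde v_i$. We write $X_t$ for $X^0_t$.

Let $\{\M_k\}$ be a finite family of disjoint, compact, connected $C^\infty$ surfaces without boundary, of dimensions $0\le d_k\le d-1$. Let $D$ be the complement of their union. Our assumptions are as follows.

(a) The fields $v_0,\dots,v_N$ are tangent to each $\M_k$.

(b) The fields $v_1,\dots,v_N$ span $\R^d$ at each point of $D$.

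(c) The fields $\tilde v_1,\dots,\tilde v_N$ span $\R^d$ everywhere.

(d) The fields $v_1,\dots,v_N$ and the coefficients of $\tilde L$ are bounded. The It\^o drift $b$ of $X_t$ satisfies $\langle b(x),x\rangle\le -c|x|$ for some $c>0$ and all large $|x|$.

(e) The linearization of $L$ at each $\M_k$ is elliptic off the surface (see Section~\ref{model}).

\medskip
For a bounded continuous $g$, the function $u^\eps(t,x)=\E_x g(X^\eps_t)$ is the bounded solution of
\begin{equation}\label{cauchy}
\frac{\partial u^\eps}{\partial t}=L^\eps u^\eps,\qquad u^\eps(0,x)=g(x).
\end{equation}
We study it when $\eps\downarrow0$ and $t=t(\eps)\to\infty$. Throughout, $T=|\ln\eps|$, and $\mu(g)$ denotes the integral of $g$ with respect to a measure $\mu$.

Each surface carries a unique invariant probability measure $\pi_k$ of $X_t$ and has an exponent $\gamma_k\in\R$ (Lemma~\ref{spec}). The surface is \emph{attracting}, \emph{neutral}, or \emph{repelling} if $\gamma_k>0$, $\gamma_k=0$, or $\gamma_k<0$, respectively. The components of $D$ are called \emph{domains}. The components of a small punctured neighborhood of $\M_k$ are its \emph{sides}; there are two if $d_k=d-1$ and one otherwise. Quantities attached to a surface will also be indexed by its sides. Each side $e$ joins a surface to a domain. The resulting graph is a tree, since a cross-section of a side is a closed hypersurface and thus separates $\R^d$.

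A domain is \emph{transient} if it is adjacent to an attracting surface. It is \emph{positive recurrent} if all the adjacent surfaces are repelling, and \emph{null recurrent} in the remaining case. The attracting surfaces and the recurrent domains are called \emph{wells}.

For a well $w$ and $x\in D$, let $h_w(x)$ be the probability that $X_t$ converges to $w$ if $w$ is a surface, and the indicator of $w$ if $w$ is a domain. This function has a limit $h_w(e)$ along each side. On a surface, we define $h_w$ as the average of $h_w(e)$ over its sides.

In Sections~\ref{near} and~\ref{inv} we construct the following objects from linear problems that do not involve $\eps$:
\begin{itemize}
\item a measure $\rho$ on $D$ that is invariant for $X_t$, and coefficients $a_k>0$ in its asymptotics at $\M_k$;
\item effective diffusivities $\kappa_k>0$ for the logarithm of the distance to $\M_k$;
\item the analogues $h_w^*$ of $h_w$ for the process reversed in time with respect to $\rho$;
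\item numbers $c^0_{ww'}>0$ for attracting surfaces $w\ne w'$ adjacent to a common domain;
\item a number $\hat m_k>0$ for each attracting surface and $\hat c_k>0$ for each repelling hypersurface.
\end{itemize}
Only $\hat m_k$ and $\hat c_k$ depend on $\tilde L$. To each well we assign a mass and a probability measure:
\[
(m_w,\nu_w)=
\begin{cases}
\big(a_k\hat m_k\eps^{-\gamma_k},\ \pi_k\big), & w=\M_k \text{ is attracting},\\[2pt]
\big(T\sum_e a_e,\ \sum_e a_e\pi_e/\sum_e a_e\big), & w \text{ is a null recurrent domain},\\[2pt]
\big(\rho(w),\ \rho|_w/\rho(w)\big), & w \text{ is a positive recurrent domain}.
\end{cases}
\]
The sums are over the neutral sides lying in $w$. For a hypersurface $\M_k$, put $C_k=a_k\hat c_k\eps^{|\gamma_k|}$ if it is repelling and $C_k=a_k\kappa_k/(2T)$ if it is neutral. For wells $w\ne w'$, put
\begin{equation}\label{cdef}
c_{ww'}=
\begin{cases}
c^0_{ww'}, & w,w' \text{ are surfaces adjacent to a common domain},\\[2pt]
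C_k\,h^*_w(e)\,h_{w'}(e'), & e,e' \text{ are the sides of a non-attracting hypersurface } \M_k\\
& \text{and } h_w(e)h_{w'}(e')>0,\\[2pt]
0,&\text{otherwise}.
\end{cases}
\end{equation}
By the tree structure, this is unambiguous. Let $Q^\eps$ be the generator of the Markov chain on the set of wells with the transition rates $c_{ww'}/m_w$.

The neutral surfaces give rise to a metric graph $\mathbb G$. Take a copy of $[0,1]$ for each neutral side $e$; the point $\ell$ represents the distance $\eps^\ell$ to the surface. Glue the ends $\ell=1$ that belong to the same surface, and glue the ends $\ell=0$ that belong to the same recurrent domain. The ends in transient domains remain free. Let $F(\theta,\cdot)$ be the bounded solution on $\mathbb G$ of
\begin{equation}\label{heat}
\partial_\theta F=\kappa_e\,\partial_\ell^2F\quad\text{and}\quad F(0,\cdot)=\pi_e(g)\quad\text{inside the edge }e .
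\end{equation}
At each vertex, $F$ is required to be continuous and to satisfy $\sum_e a_e\kappa_e\partial_eF=0$, where $\partial_e$ is the derivative into the edge. At the free end of $e$, it equals $\sum_w h_w(e)\nu_w(g)$. The value at a vertex for $\theta=0$ is understood as the limit as $\theta\downarrow 0$, namely
$\sum_e a_e\sqrt{\kappa_e}\,\pi_e(g)/\sum_e a_e\sqrt{\kappa_e}$.
For a null recurrent domain $w$, let $F_w(\theta)$ be the value of $F(\theta,\cdot)$ at its vertex. For the other wells, let $F_w(\theta)=\nu_w(g)$.

\begin{theorem}\label{main}
Suppose that Assumptions (a)--(e) hold.

(a) If $t(\eps)\to\infty$ and $t(\eps)/\ln^2\eps\to\theta\in[0,\infty)$, then, for $x\in D$,
\[
\lim_{\eps\downarrow0}u^\eps(t(\eps),x)=\sum_w h_w(x)F_w(\theta).
\]
This formula also holds on the attracting surfaces and, if $t(\eps)\gg|\ln\eps|$, on the repelling ones. On a neutral surface, the limit is the value of $F(\theta,\cdot)$ at its vertex.

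(b) If $t(\eps)\gg\ln^2\eps$, then, for each $x\in\R^d$,
\[
\lim_{\eps\downarrow0}\ \sup_{t\ge t(\eps)}\Big|u^\eps(t,x)-\sum_{w,w'}h_w(x)\big(e^{tQ^\eps}\big)_{ww'}\,\nu_{w'}(g)\Big|=0 .
\]
\end{theorem}

\begin{corollary}\label{cor}
(a) Consider the finite list of scales $T^2$, $m_w$, $m_w/C_k$. Let $x\in D$ and $t(\eps)\to\infty$. If the ratio of $t(\eps)$ to each of these scales has a limit in $[0,\infty]$, then the law of $X^\eps_{t(\eps)}$ converges. If all these limits are $0$ or $\infty$, the limiting law depends on $t(\eps)$ only through the position of $t(\eps)$ in the list.

(b) Let $\bar\gamma=\max_k\gamma_k$. The invariant probability measure of $X^\eps_t$ converges weakly to the normalized version of
\[
\sum_{k:\,\gamma_k=\bar\gamma}a_k\hat m_k\pi_k\ \ \text{if }\bar\gamma>0,\qquad
\sum_{e:\,\gamma_e=0}a_e\pi_e\ \ \text{if }\bar\gamma=0,\qquad
\rho\ \ \text{if }\bar\gamma<0 .
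\]
\end{corollary}

We now compare this with earlier work. Freidlin and Koralov \cite[Theorem 1.1]{FK} found the limit of $u^\eps(t(\eps),x)$ under four restrictions: there are no hypersurfaces, there are no neutral surfaces, $t(\eps)$ avoids the critical scales $\eps^{-\gamma_k}$, and, at the longest scale, the largest positive exponent is attained only once. Their paper \cite{FK23} deals with a single domain bounded by invariant hypersurfaces. Koralov and Liu \cite{KL} treated the case when all the surfaces are repelling hypersurfaces. They found the limits between the critical scales, the limit of the invariant measures, and sharp asymptotics for exits from the domains. Koralov and Mohammed Imtiyas \cite{KI} proved an abstract theorem on the limits between critical scales for semi-Markov processes and indicated how it applies to processes of the present type. For perturbations of dynamical systems, critical scales are treated in \cite{LLS}.

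Theorem~\ref{main} removes all four restrictions of \cite{FK} and allows arbitrary mixtures of surfaces. In the setting of \cite{FK} with an attracting surface present, our chain leaves $w=\M_k$ at a rate of exact order $\eps^{\gamma_k}$ and jumps to $w'$ with probability proportional to $c^0_{ww'}$. Between the critical scales this gives the limits found there. At time $\theta\eps^{-\gamma}$, the surfaces with $\gamma_k>\gamma$ are absorbing, those with $\gamma_k<\gamma$ are left instantly, and the rest have exponential holding times.

Some features of the general answer do not occur in \cite{FK} or \cite{KL}. Multiplying $\tilde L$ by $s^2$ near $\M_k$ multiplies $\hat m_k$ by $s^{-\gamma_k}$, as is seen by dilating the normal variable. Hence the limit of the invariant measures does depend on the perturbation when $\bar\gamma>0$ is attained more than once. Next, the critical scales can combine several surfaces. Two attracting points with exponent $\gamma$ exchange mass at the scale $\eps^{-\gamma-|\gamma'|}$ if they are separated by a hypersurface with exponent $\gamma'<0$, and at the scale $\eps^{-\gamma}|\ln\eps|$ if $\gamma'=0$. Finally, when all the surfaces are neutral and $D$ is connected, the weights of the measures $\pi_e$ change from $a_e\sqrt{\kappa_e}$ to $a_e$ at the scale $\ln^2\eps$.

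Assumption (e) is the ellipticity used in \cite[Section 4]{FK} and assumed in \cite{KL}. As in \cite{KL}, the condition at infinity is placed on the It\^o drift. Those papers require only finitely many derivatives of the data; we do not count derivatives. We also do not consider a start exactly on a repelling surface with $t(\eps)=O(|\ln\eps|)$.

The exponents $\gamma_k$ and the barriers built from them come from \cite{FK23,FK}; see \cite{BS} for the related moment Lyapunov exponents. For a repelling hypersurface, the asymptotics of the unperturbed invariant density is due to \cite{KL}. We also use the ideas of diffusions on graphs \cite[Ch.~8]{FW}, of the resolvent approach to metastability \cite{LMS}, and of compactness arguments from homogenization \cite{AL}. The Harnack inequality and local elliptic estimates \cite{GT} are used without comment.

The paper is arranged as follows. Section~\ref{near} contains the local analysis near a surface. In Section~\ref{inv} we find the asymptotics of the invariant measure and define the constants listed above. Parts (a) and (b) of Theorem~\ref{main} are proved in Sections~\ref{short} and~\ref{long}, respectively.

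\section{Behavior of the processes near an invariant surface}\label{near}

\subsection{The model operators}\label{model}

Fix a surface $\M$ and drop its index. The map $(\zeta,\xi)\mapsto\zeta+\xi$ identifies a neighborhood of the zero section of the normal bundle $\N$ with a neighborhood of $\M$. Make the substitution $x=\zeta+\eps\xi$ and let $\eps\downarrow 0$. By (a), the fields $v_i$ converge to fields that are invariant under $\xi\mapsto c\xi$, $c\ne0$. The fields $\eps\tilde v_i$ converge to the normal components $\tilde v_i^\perp(\zeta)$, acting along the fibers. Thus $L$ converges to an operator $K$, its linearization, and $L^\eps$ converges to
\[
\hat L=K+\frac12\sum_{i=1}^N\langle\tilde v_i^\perp(\zeta),\nabla_\xi\rangle^2 .
\]
Assumption (e) means that $K$ is elliptic for $\xi\neq0$. Then $X_t$ is non-degenerate on $\M$, and $\hat L$ is elliptic on all of $\N$. Both $K$ and $\hat L$ commute with $\xi\mapsto-\xi$. On functions of $\zeta$, both act as the generator of $X_t$ on $\M$.

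On a side we use the coordinates $(y,\ln z)$, where $z$ is the distance to $\M$ and $y$ ranges over a component $\mathbf S$ of the unit normal bundle. In these coordinates $K$ is a translation-invariant elliptic operator on the cylinder $\mathbf S\times\R$. By Taylor's formula, the coefficients of $L^\eps-K$ are $O(z+\eps^2z^{-2})$, together with all their derivatives. Similarly, those of $\hat L-K$ are $O(|\xi|^{-2})$.

For an operator $G$ with no zero-order term, put $2\Gamma_G(u,v)=G(uv)-uGv-vGu$. Let $G^*$ be the formal adjoint, acting on measures with smooth densities.

\begin{lemma}\label{spec}
There are $\gamma\in\R$ and $\psi\in C^\infty(\mathbf S)$ such that $r=\ln z+\psi(y)$ satisfies
\[
Kr=-\gamma\,\Gamma_K(r,r).
\]
There is a probability measure $\omega^0$ on $\mathbf S$ with a positive density such that $\omega=e^{-\gamma r}\omega^0(dy)\,dr$ solves $K^*\omega=0$. The positive solutions of $Ku=0$ on the cylinder are combinations of $1$ and $e^{\gamma r}$. Those of $K^*\eta=0$ are combinations of $\omega$ and a translation-invariant solution. In particular, bounded solutions of $Ku=0$ are constant.
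\end{lemma}

\proof
Let $\Lambda(p)$ be the principal eigenvalue of $\phi\mapsto z^{-p}K(z^p\phi)$ on $\mathbf S$. Thus $Ku_p=\Lambda(p)u_p$ with $u_p=z^p\phi_p(y)>0$. The function $\Lambda$ is smooth, $\Lambda(0)=0$, and $\Lambda'(0)$ is the average of $K\ln z$ with respect to the invariant measure of the $y$-component (see the proof of \cite[Lemma 2.2]{FK}). For $u=\sqrt{u_pu_q}$,
\[
\frac{Ku}{u}=\frac{\Lambda(p)+\Lambda(q)}2-\frac14\Gamma_K\Big(\ln\frac{u_p}{u_q},\ln\frac{u_p}{u_q}\Big)\le\frac{\Lambda(p)+\Lambda(q)}2-c(p-q)^2
\]
by ellipticity. The right-hand side therefore bounds $\Lambda((p+q)/2)$, so $\Lambda$ is uniformly convex. Its zeros are $0$ and a number $\gamma$, with $\gamma=0$ exactly when $\Lambda'(0)=0$.

If $\gamma\neq0$, take $\psi=\gamma^{-1}\ln\phi_\gamma$. If $\gamma=0$, solve $K\psi=-K\ln z$ by the Fredholm alternative. The measure $\omega$ is obtained from the adjoint eigenfunction at $p=\gamma$.

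The last assertions are classical (see \cite{LP}). By the Harnack inequality, the positive solutions form a cone with a compact base, and each translate of a positive solution is bounded by a multiple of that solution. An extreme solution is therefore exponential in $r$, and its exponent is determined by a zero of $\Lambda$. The Krein--Milman theorem completes the proof.
\qed

\medskip
For a hypersurface, we choose $\psi$ and $\omega^0$ to be the same on the two sides. Put
\[
\kappa=\int_{\mathbf S}\Gamma_K(r,r)\,d\omega^0,\qquad S(r)=\int_0^re^{\gamma s}ds,\qquad \Sigma_s=\{r=s\}.
\]
Note that $KS(r)=0$. If $\gamma=0$, the projection of $\omega^0$ to $\M$ is the invariant measure $\pi$ on $\M$.

Let $\chi$ be a smooth non-decreasing function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $\chi_s=\chi(r-s)$. For an operator $G$, a measure $\eta$, and a function $u$, define
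\[
[\eta,u]_s=\int\big(G(\chi_su)-\chi_sGu\big)\,d\eta=\int\big(uG\chi_s+2\Gamma_G(\chi_s,u)\big)\,d\eta .
\]
If $G^*\eta=0$, then
\begin{equation}\label{green}
[\eta,u]_{s'}-[\eta,u]_s=\int(\chi_s-\chi_{s'})\,Gu\,d\eta .
\end{equation}
In particular, the \emph{flux} $[\eta,1]$ does not depend on $s$. For $G=K$, integration by parts in $r$ gives
\begin{equation}\label{kappa}
[\omega,1]=0,\qquad[\omega,S(r)]=\kappa .
\end{equation}
A translation-invariant positive solution $\eta^0(dy)\,dr$ has flux $-\gamma\int\Gamma_K(r,r)\,d\eta^0$. Hence the multiples of $\omega$ are the only positive solutions with zero flux.

For $\eta>0$ with $G^*\eta=0$, the dual operator is $G^\dagger u=\eta^{-1}G^*(u\eta)$. Since $\frac12(G+G^\dagger)$ is the symmetric operator associated with the form $\int\Gamma_G\,d\eta$,
\begin{equation}\label{dual}
[u\eta,1]_s=-[\eta,u]^\dagger_s ,
\end{equation}
where the dagger refers to $G^\dagger$. The dual $K^\dagger$ of $K$ with respect to $\omega$ is translation-invariant. Its principal eigenvalue function is $\Lambda(\gamma-p)$, so Lemma~\ref{spec} applies to it with the same $\gamma$.

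\subsection{Invariant densities in a tube}

A \emph{tube} is a set $\mathbf S\times(r_-,r_+)$, finite or semi-infinite. Put $\Delta(r)=\min(r-r_-,r_+-r)$. A \emph{tube operator} is a uniformly elliptic operator with no zero-order term whose coefficients differ from those of $K$ by $O(e^{-c\Delta})$, together with all their derivatives.

The examples are $L^\eps$ for $\ln\eps+C<r<-C$, the operator $L$ for $r<-C$, and $\hat L$ for $\hat r>C$. Here $\hat r=\ln|\xi|+\psi=r-\ln\eps$. All the estimates below depend only on the constants in this definition. We shorten tubes by a constant whenever necessary.

\begin{lemma}\label{dens}
Let $G$ be a tube operator, and let $\eta>0$ be a solution of $G^*\eta=0$ with zero flux. Then $\eta=a\,\omega\,(1+O(e^{-c'\Delta}))$ for some $a>0$ and $c'>0$, and the same bound holds for the derivatives of the error term. Consequently, $G^\dagger$ is a tube operator with respect to $K^\dagger$.
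\end{lemma}

\proof
Put $h=\eta/\omega$ and $J(s)=\osc_{|r-s|\le1}\ln h$. By the Harnack inequality, $J$ is bounded. By compactness and the description of positive solutions with zero flux, $J(s)\to0$ as $\Delta(s)\to\infty$, uniformly in $G$ and $\eta$. We claim that, for some $A$,
\begin{equation}\label{iter}
J(s)\le\frac12\max_{|s'-s|\le A}J(s')+Ae^{-c\Delta(s)}\qquad\text{if }\Delta(s)\ge2A .
\end{equation}

Otherwise there are counterexamples $G_n,h_n$ with $A=n$. Translate them so that $s=0$, and normalize $h_n$ to equal one at a point of $\Sigma_0$. The functions $v_n=(h_n-1)/J_n(0)$ are locally bounded. Since $e^{-c\Delta(0)}/J_n(0)\le1/n$, both $G_n^*(v_n\omega)$ and the flux of $v_n\omega$ tend to zero. A limit point $v$ is a non-constant solution of $K^\dagger v=0$. Its oscillation on each set $|r-s|\le1$ is at most $2$, and $v\omega$ has zero flux.

The derivative $\partial_rv$ is a bounded solution, hence a constant $B$. By \eqref{green}, $[v\omega,S]_s$ does not depend on $s$. On the other hand, translation and \eqref{kappa} give $[v\omega,S]_{s+1}=[v\omega,S]_s+B\kappa$. Thus $B=0$, so $v$ is bounded and therefore constant. This contradiction proves \eqref{iter}.

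Iterating \eqref{iter} about $\Delta(s)/(2A)$ times gives $J(s)\le Ce^{-c'\Delta(s)}$. Summation over $s$ gives the estimate for $h$, and interior estimates give it for the derivatives.
\qed

\subsection{Exit probabilities and nearly harmonic functions}

For a tube operator $G$, we have $\Gamma_G(r,r)\asymp1$ and
\begin{equation}\label{oned}
G\Phi(r)=\Gamma_G(r,r)\big(\Phi''(r)-(\gamma+O(e^{-c\Delta}))\Phi'(r)\big).
\end{equation}
The next lemma is a variant of the estimates in \cite[Sections 2.2, 3.1, 3.2]{FK} that includes $\gamma=0$.

\begin{lemma}\label{exit}
Let the process generated by a tube operator start at a level $r\in(s,s')$. The probabilities of leaving $\{s<r<s'\}$ through $\Sigma_{s'}$ and through $\Sigma_s$ are, up to bounded factors,
\[
\frac{S(r)-S(s)}{S(s')-S(s)}\qquad\text{and}\qquad\frac{S(s')-S(r)}{S(s')-S(s)} .
\]
The mean exit time is at most $C(s'-s)$ if $\gamma\ne0$, and at most $C(r-s)(s'-r)$ if $\gamma=0$.
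\end{lemma}

\proof
By \eqref{oned}, the functions with derivatives $\exp(\gamma r\pm C\int_s^re^{-c\Delta})$ are sub- and superharmonic, respectively. These derivatives are comparable to $S'$, so optional stopping gives the first statement.

For the exit time, apply Dynkin's formula to $r$ if $\gamma\ne0$. If $\gamma=0$, use the function with $\Phi(s)=0$ and $\Phi'(r)=(s'-r)\exp(C\int_r^{s'}e^{-c\Delta})$, for which $G\Phi\le-c$. This gives the bound $C(r-s)(s'-s)$. The symmetric argument gives $C(s'-r)(s'-s)$.
\qed

\begin{lemma}\label{prof}
Let $G^\eps$ be tube operators on finite tubes whose lengths tend to infinity. Let $U^\eps$ be uniformly bounded and satisfy $|G^\eps U^\eps|\le CR^{-2}$, where $R=R(\eps)\to\infty$.

(a) If $\gamma\ne0$ and $R^2\gg r_+-r_-$, then $\lim_{A\to\infty}\limsup_{\eps\downarrow0}\osc_{\Delta\ge A}U^\eps=0$.

(b) Let $\gamma=0$ and $(r_+-r_-)/R\to l\in(0,\infty]$. Measure $r$ from either end of the tube. Along a subsequence, there is a Lipschitz function $F$, called the profile, such that
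\[
\lim_{A\to\infty}\limsup_{\eps\downarrow0}\ \sup\big\{|U^\eps-F(r/R)|:\ \Delta\ge A,\ |r|\le A'R\big\}=0\qquad\text{for each }A' .
\]
Let $\eta^\eps$ be as in Lemma~\ref{dens}, with $a^\eps\to a>0$. If $s/R$ tends to an interior point $\ell$, then $\nabla U^\eps=O(1/R)$ near $\Sigma_s$, and
\begin{equation}\label{slope}
R\,[\eta^\eps,U^\eps]_s\to a\kappa F'(\ell).
\end{equation}
If $R^2G^\eps U^\eps-f(r/R)\to0$ locally uniformly in the interior, with $f$ continuous, then $\kappa F''=f$.
\end{lemma}

\proof
Bounded solutions of $Ku=0$ are constant. Hence, by compactness, $\osc_{\Sigma_s}U^\eps$ is small when $\Delta(s)$ is large and $\eps$ is small.

In case (a), take such a section at a fixed distance from the end toward which the process drifts. By Lemma~\ref{exit}, the process starting in $\{\Delta\ge A\}$ reaches this section before the opposite end with probability close to one. The mean exit time is $o(R^2)$, so Dynkin's formula gives (a).

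In case (b), let $x$ lie between $\Sigma_s$ and $\Sigma_{s'}$, where $|s'-s|=bR$ with $b$ fixed. Dynkin's formula and Lemma~\ref{exit} give
\begin{equation}\label{lip}
\operatorname{dist}\big(U^\eps(x),U^\eps(\Sigma_s)\big)\le C_b\,|r(x)-s|/R .
\end{equation}
If $b<l/2$, then, of any two levels at a distance less than $bR$, one can serve as $s$ and the other as $r(x)$. The Arzel\`a--Ascoli theorem now gives $F$.

At an interior point, \eqref{lip} holds on both sides of $\Sigma_s$. By the Harnack inequality, for some $\vartheta<1$,
\[
\osc_{\Sigma_s}U^\eps\le\vartheta\osc_{|r-s|\le1}U^\eps+CR^{-2}\le\vartheta\osc_{\Sigma_s}U^\eps+C/R .
\]
Thus $\osc_{\Sigma_s}U^\eps\le C/R$ and $|\nabla U^\eps|\le C/R$.

Center the coordinates at a point $x_0\in\Sigma_s$. A $C^1_{\rm loc}$ limit point $v$ of $R(U^\eps-U^\eps(x_0))$ solves $Kv=0$ and has a bounded gradient. Hence $\partial_rv$ is a constant $B$, and $v=Br+{\rm const}$. Since $\eta^\eps$ has zero flux, \eqref{kappa} shows that $R[\eta^\eps,U^\eps]_s\to a\kappa B$. Therefore
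\[
R\,\partial_rU^\eps-R[\eta^\eps,U^\eps]_r/(a\kappa)\to0
\]
locally uniformly in the interior. By \eqref{green}, the second term is equi-Lipschitz in $r/R$. Integration in $r$ gives \eqref{slope}, and the last statement follows from \eqref{green}.
\qed

\section{Invariant measures and harmonic functions}\label{inv}

By a \emph{piece} we mean a domain with the operator $L$, or a normal bundle $\N_k$ with the operator $\hat L_k$. A piece has one tube-like end for each of its sides. The unbounded domain also has an end at infinity. By (d), the function $V(x)=\exp(c\sqrt{1+|x|^2})$, with a small $c$, satisfies
\begin{equation}\label{lyap}
L^\eps V\le C-c'V\qquad\text{for all small }\eps\ge0 .
\end{equation}
In particular, for small $\eps>0$ the process has a finite invariant measure $\mu^\eps$, unique up to a factor.

\subsection{Asymptotics of the invariant measure}

\begin{lemma}\label{uniq}
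On each piece, there is at most one positive solution of the adjoint equation, up to a factor, that has zero flux through each side and finite mass near the infinity of $\R^d$.
\end{lemma}

\proof
Let $\rho_1,\rho_2$ be two such solutions, and denote the operator by $L$. By Lemma~\ref{dens}, $\rho_1/\rho_2$ has a limit on each side. Let $c>0$ differ from these limits, and put $\eta=(\rho_1-c\rho_2)^+$. Then $L^*\eta\ge0$ in the sense of distributions, and $\eta$ has zero flux far along each side.

Test $L^*\eta$ against cutoffs made of step functions on the sides and of a decreasing radial function $\varphi(|x|/R)$ at infinity. The sides contribute nothing. At infinity, $L\varphi\ge-C/R$ by (d), while $\int L\varphi\,d\rho_1=0$. Hence $\int|L\varphi|\,d\rho_1\to0$ as $R\to\infty$, and the same holds for $\eta\le\rho_1$.

It follows that $L^*\eta=0$, so $\eta$ is either zero or positive everywhere. Since this holds for all but finitely many $c$, the ratio $\rho_1/\rho_2$ is constant.
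\qed

\begin{theorem}\label{mu}
There are positive solutions $\rho$ on $D$ and $\hat\rho_k$ on $\N_k$ of the adjoint equations, with zero fluxes, and constants $a_k>0$ with the following properties. On each side of $\M_k$, we have $\rho\sim a_k\omega_k$. At each end of $\N_k$, we have $\hat\rho_k\sim\omega_k$ in the variable $\hat r$. After a suitable normalization,
\begin{align*}
&\mu^\eps\to\rho\ \text{ on }D,\qquad\eps^{\gamma_k}\mu^\eps\to a_k\hat\rho_k\ \text{ on }\N_k\qquad\text{(locally in $C^\infty$)},\\
&\mu^\eps=(a_k+o(1))\,\omega_k\,(1+O(e^{-c\Delta}))\quad\text{in each tube at }\M_k,
\end{align*}
and the $\mu^\eps$-mass near infinity is uniformly small. Up to one common factor, $\rho$ and the $a_k$ are determined by $L$.
\end{theorem}

\proof
Since a cross-section separates $\R^d$, the function $\chi_s$ extends by constants to a smooth function on $\R^d$. Invariance gives $\int L^\eps\chi_s\,d\mu^\eps=0$, so $\mu^\eps$ has zero flux through every side. The Lyapunov estimate \eqref{lyap}, applied to $V$ cut off inside a large ball, bounds the integral of $V$ near infinity by a multiple of the mass of a fixed annulus.

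Normalize the density of $\mu^\eps$ at one point of a given piece. By the Harnack inequality and Lemma~\ref{uniq}, it converges on this piece. By Lemma~\ref{dens}, $\mu^\eps=a_e^\eps\omega(1+O(e^{-c\Delta}))$ in the tube of each side $e$. The passage from $r$ to $\hat r$ produces the factor $\eps^{-\gamma}$, and this relates the normalizations on the two pieces joined by the tube.

By uniqueness, the limit on $\N_k$ is invariant under $\xi\mapsto-\xi$. Thus $a^\eps_e/a^\eps_{e'}\to1$ for the two sides of a hypersurface. Proceeding along the tree from one domain, we obtain all the limits. The measure $\rho$ is determined by Lemma~\ref{uniq} and by the equality of its coefficients on the two sides of each hypersurface. Neither condition involves $\tilde L$.
\qed

\medskip
If $\gamma_k>0$, then $\hat m_k:=\hat\rho_k(\N_k)$ is finite. The projection of $\hat\rho_k$ to $\M_k$ is then invariant for $X_t$, so it equals $\hat m_k\pi_k$.

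By Theorem~\ref{mu}, a neighborhood of an attracting surface has mass asymptotic to $a_k\hat m_k\eps^{-\gamma_k}$. A neutral tube has mass asymptotic to $a_kT$. In both cases, the normalized measure converges to $\pi_k$. The remaining mass is bounded, and $\mu^\eps\to\rho$ weakly if all the surfaces are repelling. This proves part (b) of Corollary~\ref{cor}.

From now on, dual operators are taken with respect to $\mu^\eps$, $\rho$, and $\hat\rho_k$. The dual of $L^\eps$ converges on each piece to the dual of the limiting operator. By Lemma~\ref{dens} and \eqref{dual}, Lemmas~\ref{exit} and~\ref{prof} apply to the dual operators too.

\subsection{Harmonic functions and the definition of the constants}

An end is called \emph{escaping} if it is an attracting side of a domain or an end of $\N_k$ with $\gamma_k<0$. A piece with no escaping ends is called \emph{recurrent}. For domains, this agrees with Section~\ref{intro}.

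\begin{lemma}\label{harm}
(a) A bounded harmonic function $h$ on a piece has a limit $h(e)$ on each side, and it is determined by its limits at the escaping ends. On a recurrent piece it is constant; the same is true if it is harmonic only outside a compact set with smooth boundary and equals a constant on this set. These statements also hold for the dual operator.

(b) Positive harmonic functions on a recurrent piece are constant.

(c) Let $h>0$ be bounded and harmonic, with $h(e)=0$ at an escaping end $e$. Then $e^{-\gamma r}h$ has a limit $b\in(0,\infty)$ at this end. For each bounded harmonic function $h^*$ of the dual operator,
\[
[h^*\rho,h]_s=a\kappa\gamma b\,h^*(e).
\]
On $\N_k$, one should read $\hat r$, $\hat\rho_k$, and $1$ in place of $r$, $\rho$, and $a$.
\end{lemma}

\proof
The oscillation of $h$ on $\Sigma_s$ tends to zero along each end, by Lemma~\ref{spec} and compactness. The maximum principle between two distant sections then shows that the limit exists.

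On a non-escaping end, the process returns to a fixed section almost surely, by Lemma~\ref{exit}. Thus the values of $h$ on this end lie between its extreme values on the section. The same holds near infinity. For $L$, this follows from \eqref{lyap}. For $L^\dagger$, apply the argument of Lemma~\ref{uniq} to $(h-c)^+\rho$ outside a large ball, with $c$ larger than the maximum of $h$ on its boundary.

Part (a) now follows from the strong maximum principle. On a piece with no escaping ends the process is recurrent, which gives (b).

In (c), Lemma~\ref{exit} gives $h\asymp e^{\gamma r}$ on the end. By Lemma~\ref{spec}, each limit point of $e^{-\gamma s}h(y,r+s)$ has the form $be^{\gamma r}$ with $b>0$. Along the corresponding sequence, $[h^*\rho,h]_s\to a\kappa\gamma b\,h^*(e)$ by \eqref{kappa}. This expression does not depend on $s$ by \eqref{green}. Taking $h^*=1$ shows that $b$ is unique.
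\qed

\medskip
Let $w$ be an attracting surface. By Lemma~\ref{exit}, $h_w$ is the bounded harmonic function with limit $1$ on the sides of $w$ and limit $0$ on the other attracting sides, extended by zero to the domains not adjacent to $w$. Define $h^*_w$ in the same way using $L^\dagger$. If $w$ is a domain, put $h_w^*=h_w$.

By Lemma~\ref{harm}, $\sum_wh_w=1$. On a non-attracting side $e$, the numbers $h_w(e)$ and $h_w^*(e)$ are positive if the domain of $e$ is $w$ or is adjacent to $w$, and they vanish otherwise.

If $w=\M_k$ and $w'\ne w$ are attracting and adjacent to a common domain, put
\[
c^0_{ww'}=a_k\kappa_k\gamma_k\lim_{r\to-\infty}e^{-\gamma_kr}h_{w'},
\]
where the limit is taken on the side of $w$ lying in this domain.

If $\M_k$ is a repelling hypersurface with sides $e,e'$, let $\hat h$ be the probability that the $\hat L_k$-process escapes through $e'$. Put
\[
\hat c_k=\kappa_k|\gamma_k|\lim_{\hat r\to\infty}e^{-\gamma_k\hat r}\hat h ,
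\]
where the limit is taken at the end $e$. By symmetry, $\hat c_k$ does not depend on the order of the sides, and $\hat h=1/2$ on the zero section.

\subsection{The time needed to reach a well}

With each well we associate a \emph{base} $B_w$. For a domain, it is a fixed closed ball inside the domain. For a surface, it is the set $\{z\le\eps\}$. Let $\sigma$ be the first time when $X^\eps_t$ hits the union of the bases.

\begin{lemma}\label{hit}
We have $\E_x\sigma\le CT^2V(x)$ for all $x$, and $\E_x\sigma\le CT$ on compact subsets of $D$. The mean exit time from a small fixed neighborhood of a repelling surface is $O(T)$.
\end{lemma}

\proof
Let $\mathcal K$ be obtained from $\R^d$ by removing the neighborhoods $\{r<-A\}$ of the surfaces and the set $\{|x|>A\}$, with $A$ large. Let $\sigma'$ be the hitting time of the union of $\mathcal K$ and the bases. By ellipticity, the process leaves each compact subset of a piece in bounded mean time.

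From the level $\hat r=A+1$, it leaves the tube $\{\hat r>A,\ r<-A\}$ in mean time $O(T)$, by Lemma~\ref{exit}. It exits into $\mathcal K$ with probability at least $c$ in the repelling case and at least $c/T$ in the neutral case. In the attracting case, each visit to $\{\hat r\le A\}$ leads to the base with probability at least $c$. Summing geometric series, we get $\E_x\sigma'\le CT$ near non-neutral surfaces and $\E_x\sigma'\le CT^2$ near neutral ones. Near infinity, $\E_x\sigma'\le CV(x)$ by \eqref{lyap}.

Starting from a fixed level $r$ in a neutral tube, the process leaves the tube in mean time $O(T)$. It crosses the tube with probability $O(1/T)$. Hence $\E_x\sigma'\le CT$ on compact subsets of $D$.

Finally, consider cycles that consist of an exit from a compact neighborhood of $\mathcal K$ in $D$ and a return to $\mathcal K$, stopped if a base is hit. Each cycle has mean length $O(T)$. It hits a base with probability at least $c$: directly in a recurrent domain, and through an attracting tube in a transient one. The lemma follows.
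\qed

\section{Distribution of the process at times up to $\ln^2\eps$}\label{short}

Here we prove part (a) of Theorem~\ref{main}. Thus $t=t(\eps)\to\infty$ and $t/T^2\to\theta<\infty$. The starting point may depend on $\eps$, as long as it converges to a point of $D$ or of an attracting surface. Therefore the convergence is locally uniform in $x\in D$ and $\theta$, and uniform on the bases.

The process on $\M_k$ is ergodic, and the law of $X^\eps_{t_0}$ is continuous in $(x,\eps)$. Hence, for each $\delta>0$, there are $t_0$ and neighborhoods of the surfaces in which
\begin{equation}\label{loc}
|u^\eps(t_0,x)-\pi_k(g)|\le\delta\qquad\text{for all small }\eps
\end{equation}
(cf.\ \cite[Lemma 3.3]{FK}).

\subsection{Attracting surfaces, transient and positive recurrent domains}\label{easy}

Let $\gamma\ne0$, and let $p$ lie strictly between $0$ and $\gamma$. By \eqref{oned}, $L^\eps e^{pr}\le-ce^{pr}$ in the tube.

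Near an attracting surface, cut $e^{pr}$ off at a large fixed level of $\hat r$. The resulting function $V_k\ge0$ satisfies $L^\eps V_k\le C\eps^p$. The probability of reaching $\Sigma_s$ before time $t$ is then at most $e^{-ps}(V_k(x)+C\eps^pt)$. Apply \eqref{loc} at time $t-t_0$. We see that $u^\eps(t,x)-\pi_k(g)$ is arbitrarily small if $x$ is close to $\M_k$ and $\eps$ is small.

In a transient domain, $X_t$ converges to $w$ with probability $h_w(x)$. Approximating $X^\eps$ by $X$ on a long fixed time interval and using the previous paragraph, we get
$u^\eps(t,x)\to\sum_wh_w(x)\nu_w(g)$.

In a positive recurrent domain $w$, take a positive smooth function $V_w$ equal to $e^{pr}$ on each side and, if $w$ is unbounded, to $V$ near infinity. Then $L^\eps V_w\le C-cV_w$ up to the middles of the tubes, and $LV_w\le C-cV_w$ in all of $w$. Thus $X_t$ is ergodic in $w$, and its invariant probability measure is $\nu_w$ by Lemma~\ref{uniq}.

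The process $X^\eps$ reaches the middle of a tube before time $t$ with probability $O(t\eps^c)=o(1)$. Outside this event, $V_w(X^\eps_{t-t_0})$ has a bounded expectation, uniformly in $t_0$. Since $u^0(t_0,\cdot)\to\nu_w(g)$ locally uniformly as $t_0\to\infty$, we get $u^\eps(t,x)\to\nu_w(g)$.

\subsection{Null recurrent domains and neutral surfaces}

Let $x$ lie in a null recurrent domain or on a neutral surface. Put $R=\sqrt t$ and $l=\lim T/R\in(0,\infty]$. Take the component of $\mathbb G$ containing the vertex of $x$, and stretch its edges to length $l$. If $l=\infty$, take instead the star of half-lines at this vertex.

Let $Y_s$ be the diffusion on this graph with generators $\kappa_e\partial^2$ and the gluing conditions of Section~\ref{intro}. It is stopped at the time $\tau^Y$ when it reaches a free end. By scaling, the value of $F(\theta,\cdot)$ at the starting vertex is
\begin{equation}\label{Yrep}
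\sum_e\Prob(\tau^Y>1,\ Y_1\in e)\,\pi_e(g)+\sum_e\Prob(\tau^Y\le1,\ Y_1\in e)\sum_wh_w(e)\nu_w(g).
\end{equation}

Let $\Theta$ map each neutral tube to its edge, linearly in $r$ with slope asymptotic to $\pm1/R$. It maps the remaining points to the vertex of their domain or surface. Fix a large $A$. Let $\tau$ be the first time when $X^\eps$ reaches the level $r=-A$ in a transient domain or the middle of a repelling tube. If $l=\infty$, we also stop at the middles of the neutral tubes.

Let $f$ be a compactly supported function on the graph that is smooth on the edges and constant near the vertices and the free ends. Let $b$ be constant on each stopping section. For $\lambda>0$, put
\[
U^\eps(x)=\E_x\Big[\int_0^{\tau/R^2}\lambda e^{-\lambda s}f(\Theta X^\eps_{sR^2})\,ds+e^{-\lambda\tau/R^2}b(X^\eps_\tau)\Big].
\]
Then $R^2L^\eps U^\eps=\lambda(U^\eps-f\circ\Theta)$. We claim that $U^\eps(x)$ converges to the same functional of $Y$, regardless of the values of $b$ at the middles of the tubes.

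Along a subsequence, Lemma~\ref{prof} gives a bounded profile $\Phi$ with $\kappa_e\Phi''=\lambda(\Phi-f)$ on each edge. On each recurrent piece, $U^\eps$ tends to a constant by Lemma~\ref{harm}. Thus $\Phi$ is continuous at the vertices. By \eqref{lip}, $\Phi=b$ at the free ends.

To obtain the gluing condition, take a cutoff $\varphi$ equal to one on the central part of a piece. Let it drop to zero at the distance $\delta R$ along the neutral tubes, and just before the middles of the repelling tubes. By invariance,
\[
0=\int L^\eps(\varphi U^\eps)\,d\mu^\eps=\int\varphi L^\eps U^\eps\,d\mu^\eps+\sum_e\pm[\mu^\eps,U^\eps]_{s_e},
\]
where $s_e$ are the cutoff levels and the signs correspond to the direction toward the piece. By Theorem~\ref{mu}, the integral on the right is $O(\delta/R)$, and the repelling sides contribute $O(\eps^c)=o(1/R)$. Multiply by $R$, use \eqref{slope}, and let $\delta\downarrow0$. This gives $\sum_ea_e\kappa_e\partial_e\Phi=0$. The resulting problem has a unique bounded solution, which proves the claim.

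We now use the claim twice. First take $f=0$. Then the joint law of $\tau/R^2$ and the stopping section converges, on bounded time intervals, to that of $\tau^Y$ and the free end reached. In particular, stopping in the middle of a tube within time $O(R^2)$ has vanishing probability.

Next take $b=f\circ\Theta$. Then the Laplace transforms of the functions $s\mapsto\E_xf(\Theta X^\eps_{sR^2\wedge\tau})$ converge. These functions are equi-Lipschitz, since $|L^\eps(f\circ\Theta)|\le CR^{-2}$ by \eqref{oned}. Hence they converge locally uniformly in $s$. Thus the law of $\Theta X^\eps_{(t-t_0)\wedge\tau}$ converges to that of $Y_1$.

The time $\tau^Y$ has no finite atoms. On the event $\tau^Y>1$, the point $Y_1$ is almost surely interior to an edge. So, up to an event of small probability, there are two possibilities.

In the first, $X^\eps_{t-t_0}$ is deep in a neutral tube, and \eqref{loc} applies. In the second, the process was stopped on a side $e$ of a transient domain at a time $\tau$ with $t-\tau\asymp t$. Then Section~\ref{easy} shows that $u^\eps(t-\tau,X^\eps_\tau)$ is close to $\sum_wh_w(X^\eps_\tau)\nu_w(g)$, and $h_w(X^\eps_\tau)$ is close to $h_w(e)$ for large $A$. By the strong Markov property, $u^\eps(t,x)$ converges to \eqref{Yrep}.

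\subsection{Initial points on a repelling surface}

Let $x$ lie on a repelling surface, and let $t\gg T$. By Lemma~\ref{hit}, the level $r=-A$ is reached in time $o(t)$ with probability tending to one.

For a hypersurface, the probability of reaching this level on a given side converges on $\N_k$ to $\hat h$, by Lemmas~\ref{exit} and~\ref{harm}. At $x$, it therefore tends to $1/2$. It remains to apply the result for initial points in $D$ and to let $A\to\infty$. This completes the proof of Theorem~\ref{main}(a).

\section{Metastable distributions at longer time scales}\label{long}

We write $P_tg=u^\eps(t,\cdot)$ and $\cR_\lambda=\lambda(\lambda-L^\eps)^{-1}$. Similarly, $Q=Q^\eps$ and $\cR^Q_\lambda=\lambda(\lambda-Q)^{-1}$. Let $\bar g$ be the vector with components $\nu_w(g)$.

For functions on $\R^d$, put $\|f\|=\sup|f|/V$. By \eqref{lyap}, $\|P_t\|\le C$ for all $t$ and all small $\eps$. A uniformly bounded family that tends to zero locally uniformly also tends to zero in this norm.

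Let $H_w(x)=\Prob_x(X^\eps_\sigma\in B_w)$. Let $H^*_w$ be the same probability for the time-reversed stationary process, whose generator is the dual of $L^\eps$. For a vector $f$, put $\iota f=\sum_wf_wH_w$. Until Section~\ref{fixed}, we assume that the number $n$ of wells is at least two.

\subsection{Asymptotics of the transition rates}

\begin{lemma}\label{Hlim}
We have $H_w\to h_w$ and $H_w^*\to h_w^*$ locally uniformly in $D$, and $H_w\to h_w$ on the surfaces. On the normal bundle of an attracting surface, both functions tend to $1$ if this surface is $w$, and to $0$ otherwise.

At a neutral surface, their profiles (with $R=T$) are constant if there is one side, and affine along the union of the two edges if there are two sides. The values at the domain ends of the edges are $h_w(e)$ and $h_w^*(e)$, respectively.
\end{lemma}

\proof
The argument is the same for $H_w$ and $H^*_w$. On a piece that contains a base, each limit point is constant by Lemma~\ref{harm}(a). It equals $1$ if the base is $B_w$, and $0$ otherwise. Lemma~\ref{prof}(a) carries these values along the attracting tubes. This identifies the limit in the transient domains.

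On the normal bundle of a repelling surface, the limit has the end values $h_w(e)$, again by Lemma~\ref{prof}(a). By symmetry, it equals their average on the zero section.

At a neutral surface, the profile is affine on each edge by Lemma~\ref{prof}(b). It is continuous at the surface, since $\N_k$ is recurrent. The sum of $[\mu^\eps,H_w]$ over the sides of the surface is zero, because $H_w$ is harmonic near the surface. By \eqref{slope}, the slope vanishes if there is one side, and the slopes match if there are two.
\qed

\medskip
Let $\tau_w$ be the hitting time of the bases other than $B_w$. Put
\[
p_{ww'}(x)=\Prob_x(X^\eps_{\tau_w}\in B_{w'}),\qquad I_wf(x)=\E_x\int_0^{\tau_w}f(X^\eps_t)\,dt .
\]
For the stationary process, let $\alpha_w$ be the intensity measure of the points where it enters $B_w$ after having last visited another base. By time reversal, $\eta_w=H_w^*\mu^\eps$ is the stationary law restricted to the event that the last base visited was $B_w$. Decomposing the trajectory at the entrance times gives the standard cycle formula (cf.\ \cite{LN})
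\begin{equation}\label{cycle}
\eta_w(f)=\int I_wf\,d\alpha_w .
\end{equation}
Put $\mathbf c_{ww'}=\int p_{ww'}\,d\alpha_w$.

Let $\beta_{ww'}$ be the minimum of $C_k$ over the non-attracting hypersurfaces separating $w$ from $w'$, or $1$ if there are none. Thus $\beta$ is symmetric, and $c_{ww'}\asymp c_{w'w}\asymp\beta_{ww'}$ whenever $c_{ww'}>0$.

\begin{lemma}\label{rates}
(a) $\mathbf c_{ww'}=c_{ww'}+o(\beta_{ww'})$.

(b) $\eta_w/m_w\to\nu_w$ weakly.

(c) For $w'\neq w$, we have $\eta_w(H_{w'})/m_w\to0$, except possibly when $w$ is a null recurrent domain and $c_{ww'}/m_w\asymp T^{-2}$.
\end{lemma}

\proof
(a) Take a step function $\chi_s$ or $1-\chi_s$ in a tube, equal to $0$ on $B_w$ and to $1$ on $B_{w'}$. Apply Dynkin's formula up to time $\tau_w$ to its product with $H_{w'}$, and integrate with respect to $\alpha_w$. By \eqref{cycle},
\begin{equation}\label{flow}
\mathbf c_{ww'}=\pm[H_w^*\mu^\eps,H_{w'}]_s ,
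\end{equation}
with the plus sign if $r$ increases toward $w'$. We are free to choose the section in \eqref{flow}.

Suppose first that no non-attracting hypersurface separates the wells. Then both wells are attracting surfaces. Take a fixed level $s$ on the side of $w$ facing $w'$. The limit in \eqref{flow} is $[h_w^*\rho,h_{w'}]_s$. By Lemma~\ref{harm}(c), it equals $c^0_{ww'}$ if $w'$ is adjacent to the domain of this side. Otherwise $h_{w'}$ vanishes there, and the limit is $0=c_{ww'}$.

In the remaining case, take a separating non-attracting hypersurface $\M_k$ with $C_k=\beta_{ww'}$. Let its sides $e$ and $e'$ face $w$ and $w'$, respectively. Note that $h_{w'}(e)=0$. It suffices to prove that
\begin{equation}\label{link}
\mathbf c_{ww'}=C_k\big(h_w^*(e)h_{w'}(e')+o(1)\big),
\end{equation}
since $C_kh_w^*(e)h_{w'}(e')=c_{ww'}$ by \eqref{cdef} and the tree structure.

If $\M_k$ is repelling, take a fixed level of $\hat r$ on the side $e$. On $\N_k$, the function $H_{w'}$ converges to $h_{w'}(e')\hat h$. The function $H_w^*$ converges to a bounded harmonic function of the dual operator, with the limit $h_w^*(e)$ at the end $e$. Theorem~\ref{mu} and Lemma~\ref{harm}(c) give \eqref{link}.

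If $\M_k$ is neutral, take $s=-\ell T$ on the side $e$, and a point $x_0\in\Sigma_s$. Both functions have gradients $O(1/T)$ near $\Sigma_s$. By \eqref{dual},
\[
[H_w^*\mu^\eps,H_{w'}]_s=H^*_w(x_0)[\mu^\eps,H_{w'}]_s-H_{w'}(x_0)[\mu^\eps,H_w^*]^\dagger_s+O(T^{-2}).
\]
By Lemma~\ref{Hlim} and \eqref{slope}, $T[\mu^\eps,H_{w'}]_s\to-a_k\kappa_kh_{w'}(e')/2$, and $T[\mu^\eps,H_w^*]^\dagger_s$ has a limit independent of $\ell$. Also, $H_w^*(x_0)\to h_w^*(e)+O(\ell)$ and $H_{w'}(x_0)\to O(\ell)$. Letting $\ell\downarrow0$ gives \eqref{link}.

(b), (c) Let $\varphi$ be a step function in a tube that vanishes on $B_w$. Put $\phi(x)=\E_x\sigma$. The product $\varphi\phi$ is non-negative and vanishes near $B_w$, and $L^\eps\phi=-1$ off the bases. Dynkin's formula, \eqref{cycle}, and the gradient estimate for $\phi$ give
\begin{equation}\label{tail}
\eta_w(\varphi)\le C\,(1+\sup_Z\phi)\,\eta_w(Z),
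\end{equation}
where $Z$ is the unit neighborhood in the tube of the support of $\nabla\varphi$. We combine this with Lemma~\ref{hit} and Theorem~\ref{mu}.

If $w$ is attracting, cut its sides at a fixed level of $r$. The mass beyond the cuts is $O(T)=o(m_w)$. Inside, the measures $\eps^{\gamma_k}\mu^\eps$ are tight on $\N_k$, where $H_w^*\to1$ and $H_{w'}\to0$. This gives (b) and (c).

If $w$ is a domain, cut its repelling tubes in the middle. The mass beyond these cuts is $O(T^2\eps^c)=o(1)$. For a positive recurrent domain, (b) and (c) follow, since $H_w^*\to1$ and $H_{w'}\to0$ in $w$.

For a null recurrent domain, also cut the far side of each adjacent neutral hypersurface at a fixed level of $r$. There $\phi=O(T)$ and $H_w^*\to0$, so the mass beyond is $o(T)$. Thus only the adjacent neutral tubes contribute at the order $T$.

A neutral surface with one side contributes $Ta_k\pi_k$, since the profile of $H_w^*$ equals one. A hypersurface contributes the same amount, since the profile decreases linearly from $1$ to $0$ over a length $2$. This gives (b). The profile of $H_{w'}$ on these tubes is zero unless $h_{w'}(e')>0$ on the far side $e'$ of a neutral hypersurface. In that case $c_{ww'}\asymp1/T$, which gives (c).
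\qed

\begin{lemma}\label{base}
Uniformly in $x\in B_w$ and in continuous $f$ with $|f|\le1$,
\[
\frac{p_{ww'}(x)}{\E_x\tau_w}=\frac{c_{ww'}+o(\beta_{ww'})}{m_w},\qquad\frac{I_wf(x)}{\E_x\tau_w}=\frac{\eta_w(f)}{m_w}+o(1).
\]
\end{lemma}

\proof
The piece containing $B_w$ is recurrent, and the other bases stay outside each of its compact subsets for small $\eps$. On such a subset, $p_{ww'}$ is either zero or positive and harmonic. By the Harnack inequality and Lemma~\ref{harm}(b), it is constant on $B_w$ up to a factor $1+o(1)$.

The function $\E_x\tau_w$ tends to infinity on $B_w$ and solves $L^\eps v=-1$. After division by its value at a point $x_0\in B_w$, it therefore converges to $1$ locally uniformly on the piece. Similarly, every limit point of $I_wf/\E_{x_0}\tau_w$ is bounded and harmonic, hence constant. Now integrate with respect to $\alpha_w$, and use \eqref{cycle} and Lemma~\ref{rates}.
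\qed

\subsection{Properties of the finite chain}

We use two classical facts. The first is the matrix-forest theorem (see \cite{AC}). Consider spanning forests on the set of wells in which each tree is oriented toward its root. Give such a forest the weight
\[
\prod_{\text{roots }w}\lambda m_w\prod_{\text{edges }w\to w'}c_{ww'} .
\]
The total weight is $Z(\lambda)=\det(\lambda-Q)\prod_wm_w$. The product $Z(\lambda)(\cR^Q_\lambda)_{ww'}$ is the total weight of the forests in which $w$ has the root $w'$.

The second fact is the theorem of Dmitriev and Dynkin \cite{DD}: each eigenvalue $\zeta\ne1$ of a stochastic $n\times n$ matrix satisfies $|\arg(1-\zeta)|\le\pi/2-\pi/n$.

\begin{lemma}\label{chain}
The following statements hold with constants independent of $\eps$.

(a) If $Q'$ is a generator with rates $c'_{ww'}/m_w$, where $|c'_{ww'}-c_{ww'}|\le\delta\beta_{ww'}$ and $\delta$ is small, then $\|\cR^{Q'}_\lambda-\cR^Q_\lambda\|\le C\delta$ for all $\lambda>0$.

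(b) $\|Qe^{tQ}\|\le C/t$ for all $t>0$.

(c) For each $A>1$, there are at most $n^2$ intervals of the form $[\lambda/A,A\lambda]$ such that the oscillation of $\lambda\mapsto\cR^Q_\lambda$ on each component of their complement in $(0,\infty)$ is at most $C/A$.
\end{lemma}

\proof
(a) Follow the tree of domains and surfaces from $w$ to $w'$, choosing wells of the domains on the way. This gives a path of wells along which all the values of $c$ are at least a constant multiple of $\beta_{ww'}$.

Now take any forest, and compute its weight with $\beta$ in place of $c$. Suppose that it contains an edge $w\to w'$ with $c_{ww'}=0$. Removing this edge leaves a rootless tree containing $w$ but not $w'$. Some edge of the path just described leaves this tree. Insert that edge and reorient the tree. The roots are unchanged, and the weight decreases by at most a constant factor.

Repeating this step shows that the $\beta$-weight of every forest is at most $CZ(\lambda)$. Hence replacing $c$ by $c'$ changes the weight of each forest by at most $C\delta Z(\lambda)$. This proves (a).

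(b) The non-zero eigenvalues $\mu_j$ of $Q$ satisfy $|\arg(-\mu_j)|\le\pi/2-\pi/n$. The forest formula is a polynomial identity with non-negative coefficients. So, for complex $z\neq 0$ with $|\arg z|\le\pi/2+\pi/(2n)$,
\[
\big|(z(z-Q)^{-1})_{ww'}\big|\le\frac{Z(|z|)}{|Z(z)|}\le\prod_j\frac{|z|+|\mu_j|}{|z-\mu_j|}\le C .
\]
The usual contour integral for a sectorial operator gives (b).

(c) Write $Z(\lambda)=\sum_{j=1}^nZ_j\lambda^j$. Each entry of $\cR^Q_\lambda$ equals $\sum_jN_j\lambda^j/Z(\lambda)$, where $0\le N_j\le Z_j$. Take the intervals around the points where two of the monomials $Z_j\lambda^j$ coincide. On each component of the complement, one monomial exceeds all the others by a factor of at least $A$. The entry there is $N_j/Z_j+O(1/A)$ with a fixed $j$.
\qed

\subsection{Asymptotics of the resolvent}

\begin{lemma}\label{res}
If $\lambda=\lambda(\eps)>0$ and $\lambda T^2\to0$, then $\|\cR_\lambda g-\iota\cR^Q_\lambda\bar g\|\to0$.
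\end{lemma}

\proof
The function $U=\cR_\lambda g$ is uniformly bounded and solves $L^\eps U=\lambda(U-g)$. By Lemma~\ref{harm}, its oscillation on each base tends to zero. Let $U_w=U(x_w)$ be its maximum on $B_w$. Dynkin's formula and Lemma~\ref{hit} give
\begin{equation}\label{Uiota}
\Big\|U-\sum_wU_wH_w\Big\|\to0 .
\end{equation}

Dynkin's formula up to time $\tau_w$ gives
\[
U_w\le\sum_{w'\ne w}p_{ww'}(x_w)U_{w'}+\lambda I_w(g-U)(x_w).
\]
Divide by $\E_{x_w}\tau_w$ and put $q_{ww'}=p_{ww'}(x_w)/\E_{x_w}\tau_w$. By Lemmas~\ref{base} and~\ref{rates}(b) and by \eqref{Uiota},
\[
\lambda U_w-\sum_{w'\ne w}\Big(q_{ww'}-\lambda\frac{\eta_w(H_{w'})}{m_w}\Big)(U_{w'}-U_w)\le\lambda\big(\bar g_w+o(1)\big).
\]

By Lemma~\ref{rates}(c), each term $\lambda\eta_w(H_{w'})/m_w$ is of one of two kinds. Either it is $o(\lambda)$, and we move it to the right-hand side. Or it is $O(\lambda)=o(T^{-2})=o(q_{ww'})$, and we absorb it into the rate. We obtain
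\[
(\lambda-Q')(U_w)_w\le\lambda(\bar g+o(1)),
\]
where $Q'$ is a generator with non-negative rates $(c_{ww'}+o(\beta_{ww'}))/m_w$.

Since $\cR_\lambda^{Q'}$ is a stochastic matrix, Lemma~\ref{chain}(a) gives $U_w\le(\cR^Q_\lambda\bar g)_w+o(1)$. The same argument for $-g$ gives the opposite inequality. Together with \eqref{Uiota}, this proves the lemma.
\qed

\subsection{From the resolvent to fixed times}\label{fixed}

\noindent{\it Proof of Theorem~\ref{main}(b).}
By Lemma~\ref{Hlim}, it suffices to show that
\begin{equation}\label{goal}
\|P_tg-\iota e^{tQ}\bar g\|\to0\qquad\text{for every }t=t(\eps)\gg T^2 .
\end{equation}

\emph{Step 1: initial relaxation.} Problem \eqref{heat} is self-adjoint on a compact graph, so the limits $F_w(\infty)$ exist. Put $\Psi=\sum_wF_w(\infty)H_w$. Apply the strong Markov property at time $\sigma$, Lemma~\ref{hit}, and Theorem~\ref{main}(a) on the bases. For each fixed $\theta\ge 1$, we get
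\[
\limsup_{\eps\downarrow0}\ \sup_{1\le s\le\theta}\|P_{s\theta T^2}g-\Psi\|\le\frac C\theta+\sup_{\theta'\ge\theta/2}\max_w|F_w(\theta')-F_w(\infty)| .
\]
Hence we can choose $\theta=\theta(\eps)\to\infty$ so slowly that $\theta T^2\ll t$ and
$\sup_{1\le s\le\theta}\|P_{s\theta T^2}g-\Psi\|\to0$.

Suppose that there is only one well. Then $\Psi=\nu_w(g)$. Indeed, if this well is null recurrent, the graph has no free ends and \eqref{heat} conserves $\sum_ea_e\int_eF$. So \eqref{goal} follows from $\|P_t\|\le C$.

Now let $n\ge2$, and put $\lambda_0=1/(\theta T^2)$. Both $P_{1/\lambda_0}g$ and $P_{1/\lambda_0}\cR_{\lambda_0}g$ are within $o(1)$ of $\Psi$. Since $t\ge1/\lambda_0$,
\begin{equation}\label{relax}
\|P_t(g-\cR_{\lambda_0}g)\|\to0 .
\end{equation}

\emph{Step 2: time averages.} Let $bT^2\to0$. By Lemma~\ref{res}, the Laplace transforms of the bounded functions $s\mapsto P_{s/b}g-\iota e^{(s/b)Q}\bar g$ tend to zero. Exponentials span a dense subspace of $L^1(0,\infty)$. So the integrals of these functions against $L^1$ kernels tend to zero, uniformly on compact sets of kernels. In particular, for each fixed $A>1$,
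\begin{equation}\label{aver}
\big\|P_{A/b}\cR_ag-\iota e^{(A/b)Q}\cR^Q_a\bar g\big\|\to0\qquad\text{uniformly in }a\in[b,A^2b].
\end{equation}
For these $a$, Lemma~\ref{chain}(b) and the identity $\cR_a^Q-I=a^{-1}Q\cR^Q_a$ give
\begin{equation}\label{anal}
\big\|e^{(A/b)Q}(\cR^Q_a-I)\big\|\le C/A .
\end{equation}

\emph{Step 3: telescoping.} Fix $A$. Cut the interval $[A/t,\lambda_0]$ at the endpoints of the intervals from Lemma~\ref{chain}(c). This gives at most $2n^2+1$ intervals $[b,a]$, each of one of two kinds.

On an interval of the first kind, $\|\cR^Q_a-\cR^Q_b\|\le C/A$. Then $\|(\cR_a-\cR_b)g\|\le C/A+o(1)$ by Lemma~\ref{res}.

On an interval of the second kind, $a\le A^2b$. Since $A/b\le t$, formulas \eqref{aver} and \eqref{anal} give
\[
\|P_t(\cR_a-\cR_b)g\|\le C\|P_{A/b}(\cR_a-\cR_b)g\|\le C/A+o(1).
\]

Summing over the intervals and using \eqref{relax}, we obtain
\[
\|P_tg-P_t\cR_{A/t}g\|\le C/A+o(1).
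\]
Finally, \eqref{aver} and \eqref{anal} with $a=b=A/t$ give
\[
\|P_t\cR_{A/t}g-\iota e^{tQ}\bar g\|\le C/A+o(1).
\]
The constants do not depend on $A$, so \eqref{goal} follows.
\qed

\medskip
\noindent{\it Proof of Corollary~\ref{cor}(a).}
For $t=O(T^2)$, the statement is contained in Theorem~\ref{main}(a). Let $t\gg T^2$ and $n\geq 2$; the case $n=1$ is immediate.

Regard a forest as a spanning tree of the graph with one extra vertex, joined to each $w$ by an edge of weight $\lambda m_w/t$. By assumption, the ratio of any two edge weights has a limit in $[0,\infty]$.

If $t$ is asymptotic to a multiple of one of the listed scales, each forest weight is asymptotic to a monomial in $\eps$ and $T$. Hence $\cR^Q_{\lambda/t}$ converges for each $\lambda>0$.

Otherwise, no edge at the extra vertex has a weight comparable to that of an ordinary edge. The spanning trees whose weights have the maximal order are those produced by the greedy algorithm. They are determined by the position of $t$ in the list, and they all have the same number of roots. Hence $\cR^Q_{\lambda/t}$ converges to a limit that depends only on this position.

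In both cases, the Laplace transforms of the functions $s\mapsto e^{stQ}$ converge. By Lemma~\ref{chain}(b), these bounded functions are equicontinuous on compact subsets of $(0,\infty)$. Thus $e^{tQ}$ converges, and Theorem~\ref{main}(b) completes the proof.
\qed

\begin{thebibliography}{99}

\bibitem{AC} R. Agaev, P. Chebotarev, \emph{Spanning forests of a digraph and their applications}, Automation and Remote Control 62 (2001), 443--466.

\bibitem{AL} M. Avellaneda, F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{BS} P. Baxendale, D. Stroock, \emph{Large deviations and stochastic flows of diffeomorphisms}, Probab. Theory Related Fields 80 (1988), 169--215.

\bibitem{DD} N. Dmitriev, E. Dynkin, \emph{On the characteristic numbers of a stochastic matrix}, Dokl. Akad. Nauk SSSR 49 (1945), 159--162; \emph{On characteristic roots of stochastic matrices}, Izv. Akad. Nauk SSSR Ser. Mat. 10 (1946), 167--184.

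\bibitem{FK23} M. Freidlin, L. Koralov, \emph{Perturbations of parabolic equations and diffusion processes with degeneration: boundary problems, metastability, and homogenization}, Ann. Probab. 51 (2023); arXiv:2112.14224.

\bibitem{FK} M. Freidlin, L. Koralov, \emph{Metastability in parabolic equations and diffusion processes with a small parameter}, arXiv:2403.12333.

\bibitem{FW} M. Freidlin, A. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{KL} L. Koralov, C. Liu, \emph{Limiting behavior of randomly perturbed diffusions with invariant repelling surfaces}, arXiv:2602.07157.

\bibitem{KI} L. Koralov, I. Mohammed Imtiyas, \emph{Metastable distributions of semi-Markov processes}, arXiv:2411.04795.

\bibitem{LLS} C. Landim, J. Lee, I. Seo, \emph{Metastability and time scales for parabolic equations with drift}, Parts 1 and 2, arXiv:2309.05546 and arXiv:2402.07695.

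\bibitem{LMS} C. Landim, D. Marcondes, I. Seo, \emph{A resolvent approach to metastability}, arXiv:2102.00998.

\bibitem{LP} V. Lin, Y. Pinchover, \emph{Manifolds with group actions and elliptic operators}, Mem. Amer. Math. Soc. 112 (1994), no. 540.

\bibitem{LN} J. Lu, J. Nolen, \emph{Reactive trajectories and the transition path process}, Probab. Theory Related Fields 161 (2015), 195--244.

\end{thebibliography}

\end{document}
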